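\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\vip}{\vskip.2cm}
\newcommand{\e}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Et}{\E_\theta}
\newcommand{\Var}{\mathbb{V}{\rm ar}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bun}{\mathbf{1}_N}
\newcommand{\indiq}{\mathbf{1}}
\newcommand{\hp}{\hat\varphi}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\title[A short proof of the Delattre--Fournier estimates]
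{A short proof of the Delattre--Fournier estimates for Hawkes processes on a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider $N$ linear Hawkes processes in mean field interaction along an unobserved directed
Erd\H{o}s--R\'enyi graph with parameter $p$. Delattre and Fournier built estimators of $p$ and bounded
their errors by two long arguments, one for the subcritical case and one for the supercritical case.
We give a short proof of both theorems, with the same estimators and the same rates.
It rests on the operator norm of the centered interaction matrix and on one inequality for sums of
squared martingales. A single estimate of the spatial variance serves in both cases.
We need no Perron--Frobenius theory, no renewal theorem, no computation of fourth order covariances,
and no regularity of the kernel. We also show that, at the endpoint $p=1$, two of the original
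statements are false, and that inserting a positive part repairs them.
\end{abstract}

\subjclass[2020]{62M09, 60G55, 60K35}

\keywords{Hawkes processes, Interaction graph, Statistical inference, Mean field limit}

\maketitle

\section{Introduction and main results}

\subsection{Setting}
Fix $p\in(0,1]$, $\mu>0$ and a Borel function $\varphi:[0,\infty)\to[0,\infty)$ whose integral
$\Lambda$ is positive and finite. For $N\geq1$, let $\theta=(\theta_{ij})_{i,j\leq N}$ be
Bernoulli$(p)$ random variables and let $\pi^1,\dots,\pi^N$ be Poisson measures on $[0,\infty)^2$ with
Lebesgue intensity, all these objects being independent. The model of Delattre and Fournier \cite{df} is
\begin{equation}\label{model}
Z^i_t=\int_0^t\!\!\int_0^\infty \indiq_{\{z\leq\lambda^i_s\}}\pi^i(ds,dz),\qquad
\lambda^i_t=\mu+\frac1N\sum_{j=1}^N\theta_{ij}\int_{[0,t)}\varphi(t-s)dZ^j_s,\qquad i=1,\dots,N.
\end{equation}
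By \cite[Theorem 6]{dfh}, applied to each of the finitely many values of $\theta$, there is a unique
adapted family of counting processes solving \eqref{model} with $\E[Z^i_t]<\infty$ for all $i$ and $t$.
One observes $Z=(Z^1,\dots,Z^N)$, but not $\theta$, and wishes to recover $p$ without knowing
$\mu$ or $\varphi$. We put $\bar Z_t=N^{-1}\sum_iZ^i_t$ and leave implicit the dependence of the
processes on $N$.

\subsection{Assumptions}
The subcritical case is described, for some $q\geq1$, by
\begin{equation}\tag{$H(q)$}
\Lambda p<1\quad\hbox{and}\quad\int_0^\infty s^q\varphi(s)ds<\infty,
\end{equation}
and we then write $\kappa=1/(1-\Lambda p)$. The supercritical case is described by
\begin{equation}\tag{$A$}
\Lambda p>1.
\end{equation}
With $\hp(\beta)=\int_0^\infty e^{-\beta s}\varphi(s)ds$, we then call $\alpha_0>0$ the unique solution to
$p\hp(\alpha_0)=1$. In \cite{df}, condition $A$ also requires the variation of $\varphi$ on $[0,t]$ to grow
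at most polynomially. We will not need this.

\subsection{References}
Self-exciting processes go back to Hawkes \cite{h}, their branching structure to Hawkes--Oakes \cite{ho},
and their mean field limit is studied in \cite{dfh}. The estimators and rates below are those of \cite{df}.
Several works have followed.

$\bullet$ Liu \cite{l1} treats the case where only some of the individuals are observed, along the lines
of \cite{df}.

$\bullet$ Liu \cite{l2} and Liu--Xu--Zhang \cite{lxz} obtain central limit theorems, building on the estimates
of \cite{df,l1}.

$\bullet$ Chevallier--L\"ocherbach--Ost \cite{clo} solve the analogous problem for binary chains in discrete time,
by means of coalescing random walks.

\vip

To our knowledge, the argument of \cite{df} has not been shortened since it appeared.

\subsection{Goals and motivation}
Our goal is to prove the main results of \cite{df} in a few pages. There are three simplifications.

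\vip

$\bullet$ About the graph, we only use an operator norm bound and the first moments of the degrees.
The study of the resolvent \cite[Proposition 14]{df} shrinks to a few lines, and the quantitative
Perron--Frobenius analysis of \cite[Subsection 5.1]{df} disappears.

$\bullet$ We expand $Z$ around the scalar mean field solution, in a weighted norm which suits both cases.
After centering in space, the remainder is small enough for the Cauchy--Schwarz inequality.
This replaces the covariance computations of \cite[Subsection 4.5]{df} and most of
\cite[Subsections 5.2--5.4]{df}.

$\bullet$ We write the centered number of jumps in a time block as the stochastic integral of a function of
$\theta$ and time alone, and we apply one martingale inequality to all the blocks at once.
This replaces the decorrelation estimates of \cite[Lemmas 30 and 31]{df}.

\vip

Several ingredients are borrowed. The linear equation expressing $Z$ through its martingales is used in
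Bacry--Delattre--Hoffmann--Muzy \cite{bdhm} and in \cite{dfh,df}. The function $\cK f$ of Lemma \ref{lin} is
the mean of $f$ over a cluster in the sense of \cite{ho}. From \cite{df} come the vectors $\ell$ and $c$, the
reading of $\varphi^{\star n}$ through a random walk, and the cancellation between the block lengths $\Delta$
and $2\Delta$. Lemma \ref{quad} extends to overlapping weights a computation made in
\cite[Subsection 5.3]{df}. The net argument of Lemma \ref{mat} is classical, see Vershynin \cite[Section 4.4]{v}.
No lemma of \cite{df} is used: apart from well-posedness and basic stochastic calculus, the proofs of the upper
bounds only quote the Hoeffding and Burkholder--Davis--Gundy inequalities.

\subsection{Main result in the subcritical case}
For $t\geq1$ and $\Delta>0$ such that $t/(2\Delta)$ is an integer, the three statistics of \cite{df} are
\begin{gather*}
\cE^N_t=\frac{\bar Z_{2t}-\bar Z_t}t,\qquad
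\cV^N_t=\sum_{i=1}^N\Big(\frac{Z^i_{2t}-Z^i_t}t-\cE^N_t\Big)^2-\frac Nt\cE^N_t,\\
\cW^N_{\Delta,t}=2\cZ^N_{2\Delta,t}-\cZ^N_{\Delta,t},\quad\hbox{with}\quad
\cZ^N_{\Delta,t}=\frac Nt\sum_{k=t/\Delta+1}^{2t/\Delta}\big(\bar Z_{k\Delta}-\bar Z_{(k-1)\Delta}-\Delta\cE^N_t\big)^2.
\end{gather*}
The following statement is \cite[Theorem 3]{df}.

\begin{thm}\label{sub}
Let $H(q)$ hold with $q>3$ and set $\Delta_t=t/(2\lfloor t^{1-4/(q+1)}\rfloor)$. For some
$C=C(p,\mu,\varphi,q)$ and for every $N\geq1$, $t\geq1$ and $\e\in(0,1)$,
\begin{gather*}
\Pr\big(|\cE^N_t-\mu\kappa|\geq\e\big)\leq\frac C\e\Big(\frac1N+\frac1{\sqrt{Nt}}+\frac1{t^q}\Big),\\
\Pr\big(|\cV^N_t-p(1-p)(\mu\Lambda\kappa)^2|\geq\e\big)\leq\frac C\e\Big(\frac{\sqrt N}t+\frac1{\sqrt N}\Big),\\
\Pr\big(|\cW^N_{\Delta_t,t}-\mu\kappa^3|\geq\e\big)\leq\frac C\e\Big(\frac1N+\frac N{t^2}+\frac1{\sqrt{t^{1-4/(q+1)}}}\Big).
\end{gather*}
\end{thm}

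To recover the parameters, define $\Psi$ on $D=\{(u,v,w):w>u>0,\ v\geq0\}$ by
$$
\Psi_1=u\sqrt{\frac uw},\qquad\Psi_2=\frac{v+(u-\Psi_1)^2}{u(u-\Psi_1)},\qquad\Psi_3=\frac{1-\Psi_1/u}{\Psi_2},
$$
and put $\Psi=0$ outside $D$. We then get \cite[Corollary 4]{df}.

\begin{cor}\label{subc}
In the situation of Theorem \ref{sub}, if $p<1$,
\begin{align*}
\Pr\big(|\Psi(\cE^N_t,\cV^N_t,\cW^N_{\Delta_t,t})-(\mu,\Lambda,p)|\geq\e\big)
&\leq\frac C\e\Big(\frac1{\sqrt N}+\frac{\sqrt N}t+\frac1{\sqrt{t^{1-4/(q+1)}}}\Big)\\
&\leq\frac{2C}\e\Big(\frac1{\sqrt N}+\frac{\sqrt N}{t^{1-4/(q+1)}}\Big).
\end{align*}
This extends to $p=1$ if $\cV^N_t$ is replaced by its positive part.
\end{cor}

\subsection{Main result in the supercritical case}
Here the statistics are
$$
\cU^N_t=\frac{\sum_{i=1}^N(Z^i_t-\bar Z_t)^2-N\bar Z_t}{(\bar Z_t)^2}\,\indiq_{\{\bar Z_t>0\}}
\qquad\hbox{and}\qquad\cP^N_t=\frac{\indiq_{\{\cU^N_t\geq0\}}}{1+\cU^N_t},
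$$
and the result is \cite[Theorem 6]{df}.

\begin{thm}\label{sup}
Let $A$ hold and let $\eta>0$. For some $C_\eta=C(p,\mu,\varphi,\eta)$ and for every $N\geq1$, $t\geq1$
and $\e\in(0,1)$,
\begin{equation}\label{supU}
\Pr\big(|\cU^N_t-(1/p-1)|\geq\e\big)\leq\frac{C_\eta e^{\eta t}}\e\Big(\frac{\sqrt N}{e^{\alpha_0t}}+\frac1{\sqrt N}\Big).
\end{equation}
If $p<1$, the same bound holds for $\Pr(|\cP^N_t-p|\geq\e)$. This extends to $p=1$ if $\cP^N_t$ is replaced by
$1/(1+(\cU^N_t)_+)$.
\end{thm}

\subsection{About the case $p=1$}
In \cite{df}, Corollary 4 and Theorem 6 are stated for all $p\in(0,1]$ without any positive part.
But when $p=1$, the limits of $\cV^N_t$ and $\cU^N_t$ vanish, and thus lie at a discontinuity of the maps
applied to these statistics. The modification above cannot be avoided.

\begin{rk}\label{pone}
If $p=1$, then $\Pr(\cV^N_t<0)$ and $\Pr(\cU^N_t<0)$ tend to $1/2$ as $(N,t)\to(\infty,\infty)$.
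As a consequence, the bounds for $\Psi(\cE^N_t,\cV^N_t,\cW^N_{\Delta_t,t})$ and for $\cP^N_t$ fail when $p=1$.
\end{rk}

\subsection{Notation}
For $x\in\rr^N$, we write $x(i)$ for its coordinates, $\bar x$ for their mean, $|x|$ for its Euclidean norm and
$|x|_\infty=\max_i|x(i)|$. The Euclidean operator norm is $\|\cdot\|$, the vector $(1,\dots,1)$ is $\bun$, and
$\Pi x=x-\bar x\bun$ is the orthogonal projection on $\bun^\perp$. The symbols $\Et$ and $\Var_\theta$ refer to
conditioning on $\theta$, and $\|Y\|_\theta=\Et[|Y|^2]^{1/2}$ for a random scalar or vector $Y$.

\vip

We set $\varphi\star f(t)=\int_0^t\varphi(s)f(t-s)ds$. We use an auxiliary random walk $(S_n)_{n\geq0}$,
started from $0$, whose steps have density $\varphi/\Lambda$; the symbols $\bP$ and $\bE$ concern only this walk
and its copies. The $n$-th iterate of the convolution is thus
$\varphi^{\star n}\star f(t)=\Lambda^n\bE[f(t-S_n)\indiq_{\{S_n\leq t\}}]$, including for $n=0$.
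Constants $C$ may vary from line to line. They depend only on $p,\mu,\varphi$, on $q$ under $H(q)$, and on the
number $\beta$ fixed in Section \ref{common}.

\subsection{Plan of the paper}
After a short informal section, we establish in Section \ref{common} the estimates shared by both cases.
Theorem \ref{sub} and Corollary \ref{subc} are proved in Section \ref{ssub}, Theorem \ref{sup} in Section \ref{ssup},
and Remark \ref{pone} in Section \ref{sone}.

\section{Heuristics}

Nothing in this section is used in the proofs.

\subsection{The spatial variance}
Let $m_t$ be the mean number of jumps per individual in the mean field limit, let $g=\varphi\star m$, and let
$M^i$ be the martingale part of $Z^i$. An individual with in-degree $N(p+X(i))$ receives the extra input $g_tX(i)$,
and any further effect of the graph on $\Pi Z$ costs a factor $N^{-1/2}$. Hence $\Pi Z_t\simeq\Pi M_t+g_t\Pi X$.
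As $|M_t|^2\simeq N\bar Z_t$ and $|X|^2\simeq p(1-p)$, we expect that
$$
|\Pi Z_t|^2-N\bar Z_t\simeq p(1-p)g_t^2.
$$
In the subcritical case, $g$ grows at speed $\mu\Lambda\kappa$, which explains $\cV^N_t$. In the supercritical case,
$g_t\simeq\bar Z_t/p$, which explains $\cU^N_t$.

\subsection{The temporal variance}
The variance of the number of jumps in a block comes from the pairs of jumps with a common ancestor. Two such jumps,
at distance $d\leq\Delta$, fall in the same block for a proportion $1-d/\Delta$ of the positions of the ancestor.
Since $2(1-d/(2\Delta))-(1-d/\Delta)=1$, the statistic $\cW^N_{\Delta,t}$ counts each of these pairs with the
right weight.

\section{Estimates common to both cases}\label{common}

We fix $\beta\geq0$ such that $p\hp(\beta)<1$. Later, $\beta$ will be $0$ under $H(q)$ and slightly larger than
$\alpha_0$ under $A$. We set
$$
v_t=(1+t)e^{\beta t},\qquad a=\frac{1+p\hp(\beta)}2<1,
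$$
and we choose $N_0$ such that $(p+4N_0^{-1/2})\hp(\beta)\leq a$. For $N<N_0$, Theorems \ref{sub} and \ref{sup} are
trivial, since the constants may be enlarged. \emph{Until the end of Section \ref{ssup}, we assume that $N\geq N_0$.}

\subsection{Study of a random matrix}
We introduce
\begin{gather*}
A_N=N^{-1}(\theta_{ij})_{i,j\leq N},\qquad B_N=N^{-1}(\theta_{ij}-p)_{i,j\leq N},\qquad
X=B_N\bun,\qquad\sigma=\lan\bun,X\ran,\\
\Omega_N=\{\|B_N\|\leq4N^{-1/2}\}.
\end{gather*}
Since $A_N=pN^{-1}\bun\bun^T+B_N$ has entries in $[0,1/N]$, we always have, for $x\in\rr^N$,
\begin{equation}\label{det}
\Pi A_N=\Pi B_N,\qquad\sum_{i,j}A_N(i,j)^2\leq1,\qquad\max\{|A_Nx|_\infty,|A_N^Tx|_\infty\}\leq N^{-1/2}|x|.
\end{equation}
On $\Omega_N$, we have moreover
\begin{equation}\label{good}
\|A_N\|\hp(\beta)\leq a,\qquad|X|\leq4,\qquad|B_N^T\bun|\leq4.
\end{equation}

\begin{lem}\label{mat}
(i) We have $\Pr(\Omega_N^c)\leq e^{-3N}$.

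(ii) We have $\E[\sigma^2]\leq1$ and $\E\big[\big||\Pi X|^2-p(1-p)\big|\big]\leq CN^{-1/2}$.
\end{lem}

\begin{proof}
Let $\cN$ be a maximal $1/4$-separated subset of the unit sphere. Comparing volumes, we see that it has at most
$9^N$ points. Every unit vector is within distance $1/4$ of $\cN$, whence
$\|B_N\|\leq\max_{x,y\in\cN}\lan x,B_Ny\ran+\|B_N\|/2$. The Hoeffding inequality \cite{hoe} says that a sum of
independent centered variables, with values in intervals of lengths $b_k$, exceeds $s>0$ with probability at most
$\exp(-2s^2/\sum b_k^2)$. For $N\lan x,B_Ny\ran=\sum_{i,j}(\theta_{ij}-p)x(i)y(j)$, we have $\sum b_k^2=1$.
Taking $s=2\sqrt N$, we get $\Pr(\Omega_N^c)\leq81^Ne^{-8N}\leq e^{-3N}$.

\vip

The $X(i)$ are i.i.d.\ and centered, with $\E[X(i)^2]=p(1-p)/N$ and $\E[X(i)^4]\leq C/N^2$. Thus
$\E[\sigma^2]=\E[|X|^2]=p(1-p)$ and $\Var(|X|^2)\leq C/N$. Point (ii) follows, because $|\Pi X|^2=|X|^2-\sigma^2/N$.
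\end{proof}

\subsection{Preliminary analytic estimates}
Since $v_{t-s}\leq e^{-\beta s}v_t$ and $\Lambda^n\bE[e^{-\beta S_n}]=\hp(\beta)^n$, any Borel function $f$ satisfies
\begin{equation}\label{conv}
|\varphi^{\star n}\star f(t)|\leq\hp(\beta)^n\,v_t\sup_{s\leq t}\frac{|f(s)|}{v_s}.
\end{equation}
The mean field limit is described by
\begin{equation}\label{mf}
\nu_t=\mu\sum_{n\geq0}(\Lambda p)^n\bP(S_n\leq t),\qquad m_t=\int_0^t\nu_sds,\qquad g=\varphi\star m.
\end{equation}
We have $m_t=\mu\sum_{n\geq0}(\Lambda p)^n\bE[(t-S_n)_+]=\mu\sum_{n\geq0}p^n\varphi^{\star n}\star{\rm id}(t)$.
By \eqref{conv}, this series converges, and
\begin{equation}\label{mg}
m_t=\mu t+pg_t,\qquad0\leq pg_t\leq m_t\leq Cv_t.
\end{equation}

\begin{lem}\label{volt}
Let $Y$ and $F$ be measurable $\rr^N$-valued processes, with locally bounded paths, such that
$Y=F+A_N\varphi\star Y$. On $\Omega_N$,
$$
\sup_{t\geq0}\frac{\|Y_t\|_\theta}{v_t}\leq\frac1{1-a}\sup_{t\geq0}\frac{\|F_t\|_\theta}{v_t}.
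$$
\end{lem}

\begin{proof}
By iteration, $Y=\sum_{k<n}A_N^k\varphi^{\star k}\star F+A_N^n\varphi^{\star n}\star Y$. The last term tends to $0$
pathwise, by \eqref{good} and \eqref{conv}. The Minkowski inequality and the same two bounds give
$\|A_N^k\varphi^{\star k}\star F(t)\|_\theta\leq a^kv_t\sup_s\|F_s\|_\theta/v_s$, and we sum over $k$.
\end{proof}

\subsection{Preliminary stochastic analysis}
Given $\theta$, the processes $M^i_t=Z^i_t-\int_0^t\lambda^i_sds$ are square integrable martingales, and
$[M^i,M^j]=\indiq_{\{i=j\}}Z^i$ because the $\pi^i$ have no common jump time. Integrating $\lambda^i$ and using the
Fubini theorem, we find
\begin{equation}\label{fwd}
Z_t=M_t+\mu t\bun+A_N\varphi\star Z(t).
\end{equation}

A \emph{test function} is a bounded Borel map $f:\{1,\dots,N\}\times[0,\infty)\to[0,\infty)$, possibly depending on
$\theta$, which vanishes for large times. We denote by $f(s)$ the vector $(f(i,s))_{i\leq N}$, by $\|f\|_\infty$ the
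supremum of $f$, and we put
$$
\|f\|_1=\sum_i\int_0^\infty f(i,s)ds,\quad Z(f)=\sum_i\int_0^\infty f(i,s)dZ^i_s,\quad
M(f)=\sum_i\int_0^\infty f(i,s)dM^i_s.
$$
Then $\Et[M(f)]=0$ and $\Et[M(f)^2]=\Et[Z(f^2)]$. The next lemma is our only fourth order estimate.

\begin{lem}\label{quad}
For any test functions $h_1,\dots,h_d$,
$$
\Big\|\sum_k\big(M(h_k)^2-Z(h_k^2)\big)\Big\|_\theta^2\leq C\Big\|\sum_kh_k\Big\|_\infty^2\sum_k\|Z(h_k)\|_\theta^2.
$$
\end{lem}

\begin{proof}
By homogeneity, we may assume that $\sum_kh_k\leq1$. Consider the martingales $L^k_s=M(h_k\indiq_{[0,s]})$ and their
maxima $L^k_*=\sup_s|L^k_s|$. By the It\^o formula,
$$
\sum_k\big(M(h_k)^2-Z(h_k^2)\big)=2\sum_i\int_0^\infty H(i,s)dM^i_s,\quad\hbox{where}\quad
H(i,s)=\sum_kh_k(i,s)L^k_{s-}.
$$
Since $\sum_kh_k\leq1$, the Cauchy--Schwarz inequality gives $H(i,s)^2\leq\sum_kh_k(i,s)(L^k_*)^2$. The quantity to be
bounded is therefore at most
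$$
4\Et\Big[\sum_i\int_0^\infty H(i,s)^2dZ^i_s\Big]\leq4\sum_k\Et\big[(L^k_*)^2Z(h_k)\big]
\leq4\sum_k\Et\big[(L^k_*)^4\big]^{1/2}\|Z(h_k)\|_\theta.
$$
Finally, the Burkholder--Davis--Gundy inequality \cite[Chapter IV]{pr} gives
$\Et[(L^k_*)^4]\leq C\Et[[L^k,L^k]_\infty^2]$ with a universal constant, and
$[L^k,L^k]_\infty=Z(h_k^2)\leq Z(h_k)$.
\end{proof}

\subsection{The spatial variance}
The following estimate will handle both $\cV^N_t$ and $\cU^N_t$.

\begin{prop}\label{space}
Let $0\leq s\leq t$ and write $\delta Y=Y_t-Y_s$ for any process or function $Y$.

\vip

(i) On $\Omega_N$, we have $\|\bar Z_t-m_t\|_\theta\leq Cv_t/\sqrt N$.

\vip

(ii) We have
$$
\E\Big[\indiq_{\Omega_N}\Big||\Pi\delta Z|^2-N\delta\bar Z-p(1-p)(\delta g)^2\Big|\Big]
\leq C\Big(\sqrt Nv_t+\frac{v_t^2}{\sqrt N}\Big).
$$
\end{prop}

\begin{proof}
We work on $\Omega_N$. The bounds of Steps 1 to 3 hold at all times.

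\vip

{\it Step 1.} By \eqref{fwd}, the vector $y_t=\Et[Z_t]$ solves $y_t=\mu t\bun+A_N\varphi\star y(t)$.
Lemma \ref{volt} gives $|y_t|\leq C\sqrt Nv_t$. Using the equation once more, together with \eqref{det}, we get
$|y_t|_\infty\leq Cv_t$. The $M^j$ being orthogonal, any $\theta$-measurable matrix $G$ with $N$ columns satisfies
\begin{equation}\label{GM}
\|GM_t\|_\theta^2=\sum_{i,j}G(i,j)^2y_t(j)\leq Cv_t\sum_{i,j}G(i,j)^2.
\end{equation}
In particular, $\|M_t\|_\theta^2\leq CNv_t$, $\|A_NM_t\|_\theta^2\leq Cv_t$ and $\|\bar M_t\|_\theta^2\leq Cv_t/N$.

\vip

{\it Step 2.} Define $R$ by $Z=m\bun+M+R$. Since $A_N\bun=p\bun+X$, we deduce from \eqref{mg} and \eqref{fwd} that
\begin{equation}\label{eqR}
R=gX+A_N\varphi\star(M+R)=\big[gX+\varphi\star(A_NM)\big]+A_N\varphi\star R.
\end{equation}
By \eqref{good}, \eqref{mg} and Step 1, the bracket has norm $\|\cdot\|_\theta$ at most $Cv_t$ at time $t$.
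Hence $\|R_t\|_\theta\leq Cv_t$ by Lemma \ref{volt}. It follows that $\|Z_t\|_\theta\leq C\sqrt Nv_t$.
Point (i) also follows, because $\bar Z-m=\bar M+\bar R$ and $|\bar R|\leq|R|/\sqrt N$.

\vip

{\it Step 3.} We apply $\Pi$ to \eqref{eqR} and recall that $\Pi A_N=\Pi B_N$. This gives
$$
\Pi Z=\Pi M+g\Pi X+r,\quad\hbox{where}\quad r=\Pi B_N\varphi\star(M+R).
$$
Put $b_t=\sqrt{Nv_t}+v_t$. By Steps 1 and 2, and since $\|B_N\|\leq4/\sqrt N$,
$$
\|\Pi M_t+g_t\Pi X\|_\theta\leq Cb_t\quad\hbox{and}\quad\|r_t\|_\theta\leq Cb_t/\sqrt N.
$$

{\it Step 4.} Expanding the square, we find
\begin{align*}
|\Pi\delta Z|^2-N\delta\bar Z-(\delta g)^2|\Pi X|^2
={}&\big(|\delta M|^2-N\delta\bar Z\big)-N(\delta\bar M)^2+2\,\delta g\,\lan\Pi X,\delta M\ran\\
&+2\lan\Pi\delta M+\delta g\,\Pi X,\delta r\ran+|\delta r|^2.
\end{align*}
We bound the conditional $L^1$ norms of these five terms. For the first one, Lemma \ref{quad} with
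$h_k(i,\cdot)=\indiq_{\{i=k\}}\indiq_{(s,t]}$, $k=1,\dots,N$, gives $C\|Z_t\|_\theta\leq C\sqrt Nv_t$.
For the next two, \eqref{GM} gives $Cv_t$ and $Cv_t^{3/2}$. For the last two, Step 3 and the Cauchy--Schwarz
inequality give $Cb_t^2/\sqrt N$. Each of these bounds is at most a constant times
$$
\frac{b_t^2}{\sqrt N}=\sqrt Nv_t+2v_t^{3/2}+\frac{v_t^2}{\sqrt N}\leq2\Big(\sqrt Nv_t+\frac{v_t^2}{\sqrt N}\Big).
$$
By Lemma \ref{mat}-(ii) and \eqref{mg}, replacing $|\Pi X|^2$ by $p(1-p)$ costs at most $Cv_t^2/\sqrt N$ in
expectation. This proves (ii).
\end{proof}

\section{The subcritical case}\label{ssub}

We assume $H(q)$ for some $q\geq1$ and take $\beta=0$, so that $v_t=1+t$ and $\Lambda\|A_N\|\leq a$ on $\Omega_N$.
The Minkowski and Markov inequalities give, for $s>0$,
\begin{equation}\label{tail}
\bP(S_n>s)\leq Cn^qs^{-q}.
\end{equation}

\subsection{Study of the resolvent}
On $\Omega_N$, we introduce the vectors with nonnegative coordinates
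$$
\ell_n=(\Lambda A_N)^n\bun,\qquad c_n=(\Lambda A_N^T)^n\bun,\qquad\ell=\sum_{n\geq0}\ell_n,\qquad c=\sum_{n\geq0}c_n.
$$
For $n\geq1$, \eqref{det} yields $|\ell_n|_\infty\leq\Lambda N^{-1/2}|\ell_{n-1}|\leq\Lambda a^{n-1}$, and likewise for
$c_n$. Thus
\begin{equation}\label{geo}
|\ell_n|_\infty+|c_n|_\infty\leq Ca^n\quad\hbox{for all $n\geq0$.}
\end{equation}
We also set $\tau=N^{-1}\sum_i\ell(i)c(i)^2$.

\begin{lem}\label{res}
On $\Omega_N$, we have $|\bar\ell-\kappa|+|\tau-\kappa^3|\leq C(1+|\sigma|)/N$.
\end{lem}

\begin{proof}
Put $Q=(I-\Lambda A_N)^{-1}$, so that $\ell=Q\bun$, $c=Q^T\bun$ and $\|Q\|\leq C$. Put also $x=\ell-\kappa\bun$ and
$y=c-\kappa\bun$. From $(I-\Lambda A_N)\kappa\bun=\bun-\kappa\Lambda X$, we get $x=\kappa\Lambda QX$, and similarly
$y=\kappa\Lambda Q^TB_N^T\bun$. Hence $|x|+|y|\leq C$ by \eqref{good}. Next, since $\bar c=\bar\ell$,
$$
\lan\bun,y\ran=\lan\bun,x\ran=\kappa\Lambda\lan c,X\ran=\kappa\Lambda\big(\kappa\sigma+\lan y,X\ran\big),
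$$
whose absolute value is at most $C(1+|\sigma|)$. This handles $\bar\ell-\kappa=\bar x$. It also handles
$$
N(\tau-\kappa^3)=3\kappa^2\lan\bun,x\ran+2\kappa\lan x,y\ran+\kappa|y|^2+\sum_ix(i)y(i)^2,
$$
because the last sum is bounded by $|x||y|^2$.
\end{proof}

\subsection{Linear statistics}
On $\Omega_N$, for a test function $f$, we define
$$
\cK f(s)=\sum_{n\geq0}(\Lambda A_N^T)^n\bE[f(s+S_n)]\qquad\hbox{and}\qquad
\rho(s)=\mu\sum_{n\geq0}\bP(S_n\leq s)\ell_n.
$$
Coordinatewise, $0\leq\cK f(s)\leq\|f\|_\infty c$. By \eqref{geo}, $\cK f$ is thus a test function and
$\|\cK f\|_\infty\leq C\|f\|_\infty$. By \eqref{tail} and \eqref{geo},
\begin{equation}\label{rho}
|\rho(s)|_\infty\leq C\quad\hbox{and}\quad|\rho(s)-\mu\ell|_\infty\leq Cs^{-q}.
\end{equation}

\begin{lem}\label{lin}
On $\Omega_N$, every test function $f$ satisfies

\vip

(i) $Z(f)=\Et[Z(f)]+M(\cK f)$,

\vip

(ii) $\Et[Z(f)]=\mu\|\cK f\|_1=\int_0^\infty\lan f(s),\rho(s)\ran ds\leq C\|f\|_1$,

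\vip

(iii) $\Var_\theta(Z(f))\leq C\|f\|_\infty\|f\|_1$.
\end{lem}

\begin{proof}
The function $h=\cK f$ solves $h(s)-f(s)=A_N^T\int_0^\infty\varphi(u)h(s+u)du$. By \eqref{model} and the Fubini theorem,
$$
Z(h)-M(h)=\sum_i\int_0^\infty h(i,s)\lambda^i_sds=\mu\|h\|_1+Z(h)-Z(f).
$$
Hence $Z(f)=\mu\|h\|_1+M(h)$, which gives (i) and the first equality in (ii). The rest of (ii) follows from
\eqref{rho} and from
$$
\|h\|_1=\sum_{n\geq0}\bE\Big[\int_0^\infty\lan f(s+S_n),\ell_n\ran ds\Big]
=\sum_{n\geq0}\int_0^\infty\bP(S_n\leq s)\lan f(s),\ell_n\ran ds.
$$
Finally, by (i) and (ii), $\Var_\theta(Z(f))=\Et[Z(h^2)]\leq C\|h\|_\infty\|h\|_1\leq C\|f\|_\infty\|f\|_1$.
\end{proof}

For a bounded interval $J$ of length $|J|$, let $f_J(i,s)=\indiq_J(s)$. If $J\subset[t,\infty)$ with $t>0$, then
Lemma \ref{lin}-(ii) and \eqref{rho} show that, on $\Omega_N$,
\begin{equation}\label{bias}
\big|\Et[Z(f_J)]-N|J|\mu\bar\ell\big|\leq CN|J|t^{-q}.
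\end{equation}

\subsection{First estimator}

\begin{prop}\label{e1}
On $\Omega_N$, for $t\geq1$, we have $\|\cE^N_t-\mu\bar\ell\|_\theta\leq C(t^{-q}+(Nt)^{-1/2})$.
\end{prop}

\begin{proof}
Since $Nt\cE^N_t=Z(f_{(t,2t]})$, the bias is bounded by \eqref{bias} and the variance by Lemma \ref{lin}-(iii).
\end{proof}

\subsection{Second estimator}

\begin{prop}\label{e2}
For $t\geq1$,
$$
\E\big[\indiq_{\Omega_N}|\cV^N_t-p(1-p)(\mu\Lambda\kappa)^2|\big]\leq C\Big(\frac{\sqrt N}t+\frac1{\sqrt N}\Big).
$$
\end{prop}

\begin{proof}
Taking increments between $t$ and $2t$, we have $t^2\cV^N_t=|\Pi\delta Z|^2-N\delta\bar Z$. As $v_{2t}\leq3t$,
Proposition \ref{space}-(ii) gives the result with $\delta g/t$ in place of $\mu\Lambda\kappa$.
Now \eqref{mf} and \eqref{tail} imply that $|\nu_s-\mu\kappa|\leq Cs^{-q}$. Since
$p\,\delta g=\int_t^{2t}(\nu_s-\mu)ds$ by \eqref{mg} and since $\kappa-1=p\Lambda\kappa$, we obtain
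$|\delta g/t-\mu\Lambda\kappa|\leq Ct^{-q}$. The squares thus differ by at most $Ct^{-q}\leq C\sqrt N/t$.
\end{proof}

\subsection{Third estimator}

\begin{prop}\label{e3}
Let $t\geq1$ and $\Delta\geq1/2$ be such that $t/(2\Delta)$ is an integer. On $\Omega_N$,
$$
\Et\big[|\cW^N_{\Delta,t}-\mu\tau|\big]\leq C\Big(\Delta^{-q}+\sqrt{\frac\Delta t}\,\big(1+Nt^{1-2q}\big)\Big).
$$
\end{prop}

\begin{proof}
Cut $(t,2t]$ into the $t/\Delta$ blocks $J_k=((k-1)\Delta,k\Delta]$, and set
$$
h_k=\cK f_{J_k},\qquad h=\sum_kh_k^2,\qquad z_\Delta=\frac1{Nt}\Et[Z(h)].
$$
Observe that $\sum_kh_k=\cK f_{(t,2t]}\leq C$ and that $\|h_k\|_1\leq CN\Delta$ by Lemma \ref{lin}-(ii).
Consequently, $\|h\|_\infty\leq C$ and $\|h\|_1\leq CNt$. In Steps 1 and 2, we only use that $\Delta\geq1/2$ and that
$t/\Delta$ is an integer, so that these steps also apply to $2\Delta$.

\vip

{\it Step 1.} We first remove the centering. By Lemma \ref{lin}-(i),
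$$
\cZ^N_{\Delta,t}=\frac1{Nt}\sum_k\big(M(h_k)+e_k\big)^2,\quad\hbox{where}\quad e_k=\Et[Z(f_{J_k})]-N\Delta\cE^N_t.
$$
We have $\|M(h_k)\|_\theta^2\leq CN\Delta$ by Lemma \ref{lin}-(i)-(iii). By \eqref{bias} and Proposition \ref{e1},
$$
\|e_k\|_\theta^2\leq CN^2\Delta^2\Big(t^{-2q}+\frac1{Nt}\Big)=CN\Delta\,\zeta,\quad\hbox{where}\quad
\zeta=\frac\Delta t\big(1+Nt^{1-2q}\big).
$$
The Cauchy--Schwarz inequality then gives
$$
\Et\Big[\Big|\cZ^N_{\Delta,t}-\frac1{Nt}\sum_kM(h_k)^2\Big|\Big]\leq C(\sqrt\zeta+\zeta)
\leq C\sqrt{\frac\Delta t}\,\big(1+Nt^{1-2q}\big).
$$

{\it Step 2.} We next bound the fluctuations. By Lemma \ref{lin}-(ii)-(iii), $\|Z(h_k)\|_\theta\leq CN\Delta$ and
$\Var_\theta(Z(h))\leq CNt$. Using Lemma \ref{quad}, we deduce that
$$
\Big\|\frac1{Nt}\sum_kM(h_k)^2-z_\Delta\Big\|_\theta\leq\frac C{Nt}\Big(\sqrt{\frac t\Delta}\,N\Delta+\sqrt{Nt}\Big)
\leq C\sqrt{\frac\Delta t}.
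$$

{\it Step 3.} It remains to show that $|2z_{2\Delta}-z_\Delta-\mu\tau|\leq C\Delta^{-q}$.
For a triple $\bn=(n_0,n_1,n_2)$ of nonnegative integers, put $|\bn|=n_0+n_1+n_2$, let $T_0,T_1,T_2$ be independent with the
laws of $S_{n_0},S_{n_1},S_{n_2}$, and set
\begin{gather*}
\tau_\bn=\frac1N\sum_i\ell_{n_0}(i)c_{n_1}(i)c_{n_2}(i),\\
\gamma^\bn_\Delta=\frac1t\sum_k{\rm Leb}\{s\geq T_0\,:\,s+T_1\in J_k,\ s+T_2\in J_k\}\in[0,1].
\end{gather*}
We have $\sum_\bn\tau_\bn=\tau$, and $0\leq\tau_\bn\leq Ca^{|\bn|}$ by \eqref{geo}. We insert
$h_k(s)=\sum_n\bP(s+S_n\in J_k)c_n$ and the definition of $\rho$ in the formula
$\Et[Z(h)]=\int_0^\infty\lan h(s),\rho(s)\ran ds$. All the terms being nonnegative, this gives
$$
z_\Delta=\mu\sum_\bn\tau_\bn\bE[\gamma^\bn_\Delta].
$$
The same holds for $2\Delta$, with blocks of length $2\Delta$.

\vip

Suppose that $T_0,T_1,T_2\leq\Delta$. If $s+T_1>t$, then $s>t-\Delta\geq\Delta\geq T_0$, so that the constraint
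$s\geq T_0$ may be ignored. Therefore
$$
\gamma^\bn_\Delta=1-\frac{|T_1-T_2|}\Delta,\qquad\gamma^\bn_{2\Delta}=1-\frac{|T_1-T_2|}{2\Delta},
\quad\hbox{whence}\quad2\gamma^\bn_{2\Delta}-\gamma^\bn_\Delta=1.
$$
The opposite event has probability at most $C|\bn|^q\Delta^{-q}$ by \eqref{tail}, and we always have
$|2\gamma^\bn_{2\Delta}-\gamma^\bn_\Delta-1|\leq2$. Hence
$$
|2z_{2\Delta}-z_\Delta-\mu\tau|\leq C\Delta^{-q}\sum_\bn|\bn|^qa^{|\bn|}\leq C\Delta^{-q}.\qedhere
$$
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{sub}]
By Lemma \ref{mat}-(i), any random variable $Y$ satisfies
$$
\Pr(|Y|\geq\e)\leq N^{-1}+\e^{-1}\E[\indiq_{\Omega_N}|Y|],
$$
and by Lemmas \ref{mat}-(ii) and \ref{res}, $\E[\indiq_{\Omega_N}(|\bar\ell-\kappa|+|\tau-\kappa^3|)]\leq C/N$.
The first two inequalities thus follow from Propositions \ref{e1} and \ref{e2}. For the third one, note that
$t^{4/(q+1)}/2\leq\Delta_t\leq t^{4/(q+1)}$. We may therefore apply Proposition \ref{e3}, in which
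$$
\Delta_t^{-q}\leq\frac Ct\leq\frac C{\sqrt{t^{1-4/(q+1)}}},\qquad
\sqrt{\frac{\Delta_t}t}\leq\frac1{\sqrt{t^{1-4/(q+1)}}}\leq1,\qquad Nt^{1-2q}\leq\frac N{t^2}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{subc}]
The point $\xi=(\mu\kappa,p(1-p)(\mu\Lambda\kappa)^2,\mu\kappa^3)$ belongs to $D$, and a direct computation gives
$\Psi(\xi)=(\mu,\Lambda,p)$. If $p<1$, then $\xi$ is interior to $D$, so that $\Psi$ is Lipschitz near $\xi$.
If $p=1$, the same is true of $(u,v,w)\mapsto\Psi(u,v_+,w)$. In both cases, there is $c_0\in(0,1)$, depending only on
$(\mu,\Lambda,p)$, such that an error at least $\e$ on $(\mu,\Lambda,p)$ forces an error at least $c_0\e$ on one of
the three statistics. We then add the bounds of Theorem \ref{sub}. The first inequality follows: it is trivial if
$\sqrt N>t$, and otherwise $N/t^2\leq\sqrt N/t$. For the second one, use that $2x^{-1/2}\leq N^{-1/2}+N^{1/2}/x$ with
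$x=t^{1-4/(q+1)}\leq t$.
\end{proof}

\section{The supercritical case}\label{ssup}

We assume $A$, fix $\eta>0$ and take $\beta=\alpha_0+\eta/3$, for which $p\hp(\beta)<1$. The constants now depend on
$\eta$ through $\beta$.

\subsection{Preliminary analytic estimate}
Besides Proposition \ref{space}, we only need a lower bound on $m$.

\begin{lem}\label{low}
For $t\geq1$, we have $e^{\alpha_0t}\leq Cm_t$.
\end{lem}

\begin{proof}
Let $w_t=\mu e^{\alpha_0t}/(\Lambda p)$. Since $p\hp(\alpha_0)=1$,
$$
w_t-p\varphi\star w(t)=\frac\mu\Lambda\int_t^\infty\varphi(s)e^{\alpha_0(t-s)}ds\leq\mu.
$$
By iteration, $w\leq\nu+p^n\varphi^{\star n}\star w$ for all $n$, and the last term tends to $0$ by \eqref{conv}.
Hence $\nu\geq w$, and $m_t\geq\int_{t-1}^tw_sds\geq w_{t-1}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{sup}]
Let $t\geq1$ and $\Xi_t=|\Pi Z_t|^2-N\bar Z_t-(1/p-1)(\bar Z_t)^2$, so that $\cU^N_t-(1/p-1)=\Xi_t/(\bar Z_t)^2$
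as soon as $\bar Z_t>0$.

\vip

{\it Step 1.} On $\Omega_N$, by Proposition \ref{space}-(i) and \eqref{mg},
$$
\Et\big[|(\bar Z_t)^2-(pg_t)^2|\big]\leq\|\bar Z_t-pg_t\|_\theta\|\bar Z_t+pg_t\|_\theta
\leq C\Big(t+\frac{v_t}{\sqrt N}\Big)v_t.
$$
Since $(1/p-1)(pg_t)^2=p(1-p)g_t^2$, Proposition \ref{space}-(ii) with $s=0$ yields
$$
\E[\indiq_{\Omega_N}|\Xi_t|]\leq C\Big(t\sqrt Nv_t+\frac{v_t^2}{\sqrt N}\Big).
$$

{\it Step 2.} If $|\cU^N_t-(1/p-1)|\geq\e$, then $\bar Z_t<m_t/2$ or $|\Xi_t|\geq\e m_t^2/4$. By Lemma \ref{mat}-(i),
Proposition \ref{space}-(i), Step 1 and the Markov inequality,
$$
\Pr\big(|\cU^N_t-(1/p-1)|\geq\e\big)\leq e^{-3N}+\frac{Cv_t}{\sqrt Nm_t}
+\frac C\e\Big(\frac{t\sqrt Nv_t}{m_t^2}+\frac{v_t^2}{\sqrt Nm_t^2}\Big).
$$
Recalling that $v_t=(1+t)e^{\eta t/3}e^{\alpha_0t}$ and using Lemma \ref{low}, we bound the right hand side by
$$
\frac C\e(1+t)^2e^{2\eta t/3}\Big(\frac{\sqrt N}{e^{\alpha_0t}}+\frac1{\sqrt N}\Big).
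$$
This proves \eqref{supU}.

\vip

{\it Step 3.} The map $u\mapsto1/(1+u_+)$ is $1$-Lipschitz and sends $1/p-1$ to $p$. Hence \eqref{supU} gives the
claim about $1/(1+(\cU^N_t)_+)$, for all $p\in(0,1]$. This estimator equals $\cP^N_t$ unless $\cU^N_t<0$, in which case
$|\cU^N_t-(1/p-1)|\geq1-p$. Thus $|\cP^N_t-p|\geq\e$ implies that $|\cU^N_t-(1/p-1)|\geq(1-p)\e$, and we
conclude by \eqref{supU} when $p<1$.
\end{proof}

\section{The case $p=1$}\label{sone}

We use the following case of a theorem of Morris \cite{mo}. Throw $n$ balls independently and uniformly in $N$ boxes, let
$Y\in\rr^N$ be the vector of occupation numbers, and let $\chi^2=|\Pi Y|^2/\bar Y$ be the Pearson statistic.
If $N\to\infty$ with $n\geq N$, then $(\chi^2-N)/\sqrt{2N}$ converges in law to a standard Gaussian variable.

\begin{proof}[Proof of Remark \ref{pone}]
When $p=1$, all the intensities $\lambda^i$ coincide and depend only on the past of $\sum_jZ^j$. The labels of the
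successive jumps are thus i.i.d.\ uniform and independent of the jump times. Let $Y$ be $Z_t$ or $Z_{2t}-Z_t$.
Given $n=\sum_iY(i)$, it is distributed as the above vector of occupation numbers. Moreover, $n$ dominates a Poisson
variable with mean $N\mu t$, so that $\Pr(n\geq N)\to1$. Since $|\Pi Y|^2-N\bar Y=\bar Y(\chi^2-N)$, this quantity is
negative with probability tending to $1/2$, which is the first claim.

\vip

Now $\Psi(\cE^N_t,\cV^N_t,\cW^N_{\Delta_t,t})=0$ when $\cV^N_t<0$, and $\cP^N_t=0$ when $\cU^N_t<0$. In both cases the
error on $p$ equals $1$. However, for $\e=1/2$, the bounds of Corollary \ref{subc} tend to $0$ along $t=e^N$, and that of
Theorem \ref{sup} tends to $0$ along $t=\alpha_0^{-1}\log N$ if $\eta<\alpha_0/2$.
\end{proof}

\end{document}
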